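\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}

\title{A short proof that the Rauzy gasket has Hausdorff dimension less than 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of A. Avila, P. Hubert and A. Skripchenko that the Rauzy gasket has Hausdorff dimension less than $2$. It rests on one elementary inequality in three variables and yields the bound $11/6$. The same method gives $1.73$ by hand, and works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The Rauzy gasket $\G$ is a fractal subset of a triangle which has been found independently in several subjects. R. Meester and T. Nowicki met it in percolation theory (\cite{MN}), P. Arnoux and G. Rauzy in symbolic dynamics (\cite{AR}), G. Levitt in the theory of pseudogroups of rotations (\cite{L}), and R. De Leo and I. Dynnikov in Novikov's problem on plane sections of triply periodic surfaces (\cite{DD}). It owes its name to Arnoux and S. Starosta (\cite{AS}). Proofs that its area is zero can be found in \cite{MN}, \cite{L} (with an argument of J.-C. Yoccoz), \cite{DD} and \cite{AS}.

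Answering a question of Arnoux, A. Avila, P. Hubert and A. Skripchenko showed in \cite{AHS} that $\dim_H\G<2$. They use distortion estimates for an accelerated Rauzy induction and exponential tails of a roof function. C. Fougeron (\cite{F}) obtained the bound $1.825$, and treated all dimensions, by thermodynamic formalism. Later Y. Jiao, J. Li, W. Pan and D. Xu (\cite{JLPX}) and N. Jurga (\cite{J}) identified $\dim_H\G$ with the affinity exponent, and De Leo (\cite{DL}) proved with a computer that $1.6853<\dim_H\G<1.6854$.

The work closest to ours is that of M. Pollicott and B. Sewell. They gave an elementary proof that $\dim_H\G<2$ in \cite{PS2}, and a computer-assisted upper bound close to $1.74$ in \cite{PS1}. They estimate a sum over the triangles of generation $n$ by sorting the corresponding words according to their first run of equal letters, deriving recursive inequalities between the classes, and applying the renewal theorem.

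Here we replace this analysis by one observation: for a suitable explicit weight, the sum over the triangles of generation $n$ decreases with $n$. No acceleration, separation into cases or numerical estimate is needed. We prove:

\begin{theorem}\label{main}
The Rauzy gasket satisfies $\dim_H\G\le 11/6$. In particular, its Hausdorff dimension is less than $2$.
\end{theorem}

\begin{remark}
As observed in \cite{AHS}, the inequality $\dim_H\G<2$ and the construction of \cite{DD} settle a special case of a conjecture of A. Maltsev and S.P. Novikov (\cite{NM}) on chaotic plane sections.
\end{remark}

\begin{remark}
Our contribution is the weight of Lemma \ref{key}, with its variants in the last two sections; we have not seen it elsewhere. The other ingredients are known. The area formula of Lemma \ref{area} goes back to W. Veech (\cite{V}) and is used in \cite{AGY} and \cite{AHS}. The tree of triples \eqref{tree} was studied by A. Baragar (\cite{B}). Thin triangles are covered as in \cite[Lemma 4.1]{PS1}. Bounding a sum over a tree by a positive test function is a standard device, applied to the gasket in \cite{DL} with functions found by computer.
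\end{remark}

\subsection{Organization of the paper}

Section \ref{Def} defines the gasket and computes the areas of the triangles that cover it.

Section \ref{KE} contains the key inequality, and Theorem \ref{main} is deduced from it in section \ref{HD}. These three sections use no outside result.

The remaining two sections are complements. In section \ref{FE} we lower the bound to $1.73$, and in section \ref{MD} we treat the gaskets of higher dimension.

\section{Definition}\label{Def}

\subsection{The Rauzy gasket}
Let $\A=\{1,2,3\}$. For a vector $x$ with nonnegative entries we write $|x|$ for the sum of the entries and $N(x)$ for their product. The set $\Delta=\{x\in\mathbb R^3_{\ge0}:|x|=1\}$ is an equilateral triangle with side $\sqrt2$ and area $\sqrt3/2$. Put
$$
M_1=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\qquad
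M_3=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix}.
$$
To a word $w=i_1\dots i_n\in\A^n$ we attach the matrix $M_w=M_{i_1}\cdots M_{i_n}$ and the triangle
$$\Delta_w=\{M_wx/|M_wx| : x\in\Delta\}\subset\Delta .$$

\begin{definition}
The \emph{Rauzy gasket} is the set $\G=\bigcap_{n\ge0}\bigcup_{w\in\A^n}\Delta_w$.
\end{definition}

In \cite{AHS} the gasket is described as the set of lengths $(a,b,c)$ for which the Rauzy induction never produces a hole. Up to reordering and rescaling, a step of this induction subtracts the two smaller lengths from the largest one, that is, it applies some $M_i^{-1}$. A hole appears when the result has a negative entry. So the set of \cite{AHS} is contained in $\G$, whatever convention is adopted for boundary points.

\subsection{The cocycle}
Let $q_w$ be the vector of column sums of $M_w$; for the empty word it is $(1,1,1)$. The matrix $M_{wi}=M_wM_i$ is obtained from $M_w$ by adding the $i$-th column to the other two. Hence $q_{wi}=q_w^{(i)}$, where for $q=(a,b,c)$ we set
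\begin{equation}\label{tree}
q^{(1)}=(a,a+b,a+c),\quad q^{(2)}=(a+b,b,b+c),\quad q^{(3)}=(a+c,b+c,c).
\end{equation}
The integer $N(q_w)$ increases at each step, so $N(q_w)>n$ for $w\in\A^n$.

\begin{lemma}\label{area}
$\operatorname{area}(\Delta_w)=\operatorname{area}(\Delta)/N(q_w)$.
\end{lemma}

\begin{proof}
The vertices of $\Delta_w$ are the columns of $M_w$ divided by their sums. Since $\det M_w=1$, their determinant is $1/N(q_w)$. This is the ratio of the volumes of the pyramids with apex $0$ and bases $\Delta_w$ and $\Delta$, and the two pyramids have the same height.
\end{proof}

\section{The key estimate}\label{KE}

For a vector $q$ with positive entries we define the weight
$$F(q)=\frac{\sqrt{|q|}}{N(q)} .$$

\begin{lemma}\label{key}
$F(q^{(1)})+F(q^{(2)})+F(q^{(3)})\le F(q)$.
\end{lemma}

\begin{proof}
Let $q=(a,b,c)$ and $s=a+b+c$. Since $\sqrt{s(s+2a)}\le s+a=(a+b)+(a+c)$,
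$$
\sqrt s\,F(q^{(1)})=\frac{\sqrt{s(s+2a)}}{a(a+b)(a+c)}\le\frac1{a(a+b)}+\frac1{a(a+c)} .
$$
Add the analogous inequalities for $q^{(2)}$ and $q^{(3)}$. The six terms on the right combine in pairs, according to the identity $\frac1{a(a+b)}+\frac1{b(a+b)}=\frac1{ab}$. Therefore
\[
\sqrt s\,\sum_{i\in\A} F(q^{(i)})\le\frac1{ab}+\frac1{bc}+\frac1{ca}=\frac s{abc}=\sqrt s\,F(q).\qedhere
\]
\end{proof}

By induction on $n$ we get
\begin{equation}\label{sum}
\sum_{w\in\A^n}F(q_w)\le F(1,1,1)=\sqrt3\qquad\text{for all } n\ge0 .
\end{equation}
In words, the total area of the triangles of generation $n$ stays bounded even when each area is multiplied by the large factor $\sqrt{|q_w|}$.

\section{Proof of the main theorem}\label{HD}

Fix $n$ and $w\in\A^n$. Let $L_w$ be the length of the longest side of $\Delta_w$, and $h_w$ the height on this side. Then $h_w\le L_w\le\sqrt2$, and $L_wh_w=\sqrt3/N(q_w)$ by Lemma \ref{area}. It follows that
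\begin{equation}\label{h}
h_w\ge\frac1{N(q_w)}\ge|q_w|^{-3}\qquad\text{and}\qquad h_w^2\le\frac{\sqrt3}{N(q_w)}.
\end{equation}

The angles at the ends of the longest side are acute, so $\Delta_w$ lies in an $L_w\times h_w$ rectangle. It is therefore covered by $\lceil L_w/h_w\rceil\le 2L_w/h_w$ squares of side $h_w$. By \eqref{h}, the sum of the $\frac{11}6$-th powers of their sides is at most
\begin{equation}\label{cover}
\frac{2L_w}{h_w}\,h_w^{11/6}=\frac{2\sqrt3}{N(q_w)}\,h_w^{-1/6}\le2\sqrt3\,F(q_w).
\end{equation}

Taking all $w\in\A^n$, we obtain a cover of $\G$ by squares. By \eqref{sum} and \eqref{cover}, the $\frac{11}6$-th powers of their sides add up to at most $6$. By \eqref{h} and $N(q_w)>n$, the sides tend to $0$ uniformly as $n\to\infty$. So the $\frac{11}6$-dimensional Hausdorff measure of $\G$ is finite, and Theorem \ref{main} is proved. \qed

\section{Further estimates}\label{FE}

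Both the exponent $3$ in \eqref{h} and the exponent $1/2$ in the weight can be improved.

\begin{theorem}\label{better}
Let $\varepsilon\in(0,1)$ satisfy $\varepsilon+2^\varepsilon\le2$. Then $\dim_H\G\le2-\varepsilon/2$. In particular, $\dim_H\G\le1.73$.
\end{theorem}

The first lemma is a form of the known fact that the matrices $M_w$ expand in one direction only (compare \cite{AD} and \cite{DL}).

\begin{lemma}\label{shape}
For every word $w$, no entry of $q_w$ exceeds $|q_w|/2$, and $h_w\ge|q_w|^{-2}$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be the columns of $M_w$, let $q=q_w=(q_1,q_2,q_3)$, and put $u_{ij}=q_jv_i-q_iv_j$. We claim that, in the Euclidean norm,
\begin{equation}\label{u}
\|u_{ij}\|\le\sqrt2\,(q_i+q_j-q_k)\qquad\text{whenever }\{i,j,k\}=\A .
\end{equation}
For the empty word this is an equality. Now append a letter $k$ to $w$. For the two pairs containing $k$, neither side of \eqref{u} changes. For the remaining pair $\{i,j\}$, the vector $u_{ij}$ becomes $u_{ij}+u_{ik}+u_{kj}$, and the right-hand side becomes $\sqrt2\,|q|$, which is the sum of the three old right-hand sides. So \eqref{u} follows by induction.

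In particular $q_k\le q_i+q_j$, which is the first statement. The side of $\Delta_w$ joining $v_i/q_i$ to $v_j/q_j$ has length $q_k\|u_{ij}\|/N(q)\le\sqrt2\,|q|^2/N(q)$. Since $L_wh_w=\sqrt3/N(q)$, the second statement follows.
\end{proof}

\begin{lemma}\label{key2}
Let $\varepsilon$ be as in Theorem \ref{better}, and put $F_\varepsilon(q)=|q|^\varepsilon/N(q)$. If $0<q_i\le|q|/2$ for all $i$, then $\sum_iF_\varepsilon(q^{(i)})\le F_\varepsilon(q)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $|q|=1$. Put
$$\kappa=\prod_i\frac{q_i}{1-q_i},\qquad p_i=\frac{N(q)}{N(q^{(i)})}=\kappa\,\frac{1-q_i}{q_i}.$$
The pairing of terms in the proof of Lemma \ref{key} says that $\sum_ip_i(1+q_i)=1$. Hence $\sum_ip_i=1-2\kappa$, and
$$
\sum_i\frac{F_\varepsilon(q^{(i)})}{F_\varepsilon(q)}=\sum_ip_i(1+2q_i)^\varepsilon=1-2\kappa+2\kappa\sum_ig(q_i),
$$
where
$$
g(t)=(1-t)\,\frac{(1+2t)^\varepsilon-1}{2t}=\varepsilon(1-t)\int_0^1(1+2ty)^{\varepsilon-1}\,dy .
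$$
On $[0,1/2]$ the function $g$ is a product of two positive decreasing convex functions, so it is convex. Since $g(0)=\varepsilon$ and $g(1/2)=(2^\varepsilon-1)/2$, we have $g(t)\le(1-2t)\varepsilon+t(2^\varepsilon-1)$ on this interval. Thus $\sum_ig(q_i)\le\varepsilon+2^\varepsilon-1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{better}]
The two lemmas give $\sum_{w\in\A^n}F_\varepsilon(q_w)\le3^\varepsilon$ for all $n$. We use the squares of section \ref{HD}. By Lemma \ref{shape}, the estimate \eqref{cover} can be replaced by
$$
\frac{2L_w}{h_w}\,h_w^{2-\varepsilon/2}=\frac{2\sqrt3}{N(q_w)}\,h_w^{-\varepsilon/2}\le2\sqrt3\,F_\varepsilon(q_w),
$$
and we conclude as before. The value $\varepsilon=0.54$ is allowed because $2^{0.54}<1.46$.
\end{proof}

\begin{remark}
The passage from the weights to the dimension in this section parallels De Leo's inequality $\dim_H\G\le(1+s_N)/2$, where $s_N$ is the critical exponent of the series $\sum_w|q_w|^{-t}$ (see \cite{DL}). Lemma \ref{key2} takes the place of the numerical bounds on $s_N$.
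\end{remark}

\section{Multidimensional case}\label{MD}

Let $d\ge2$ and $\A=\{1,\dots,d+1\}$. Let $\Delta\subset\mathbb R^{d+1}$ be the standard $d$-simplex, and let $M_i$ be the matrix that replaces the $i$-th coordinate of a vector by the sum of all its coordinates. We define $\Delta_w$, $q_w$ and the gasket $\G_d$ as in section \ref{Def}. Again $q_{wi}=q_w^{(i)}$, where $q^{(i)}$ is obtained by adding $q_i$ to all the other entries of $q$. Lemma \ref{area} holds for volumes, with the same proof.

The inequality $\dim_H\G_d<d$ is indicated in \cite{AHS} and proved, with better constants than ours, in \cite{F}. Our argument gives it as follows.

\begin{theorem}\label{multi}
$\displaystyle\dim_H\G_d\le d-\frac{d-1}{d(d+1)}$.
\end{theorem}

\begin{lemma}\label{key3}
Let $q$ be a vector with $m\ge2$ positive entries, and put $p_i(q)=\prod_{j\ne i}\frac{q_j}{q_i+q_j}$. Then
$$\sum_ip_i(q)\,\bigl(|q|+(m-2)q_i\bigr)\le|q| .$$
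In particular, $\sum_ip_i(q)\le1$.
\end{lemma}

\begin{proof}
For $m=2$ there is equality. Let $m\ge3$, and let $q[j]$ be the vector $q$ with its $j$-th entry deleted, the other entries keeping their labels. We have
$$|q|+(m-2)q_i=\sum_{j\ne i}(q_i+q_j),\qquad (q_i+q_j)\,p_i(q)=q_j\,p_i(q[j])\quad(j\ne i).$$
So the sum in the statement equals $\sum_jq_j\sum_{i\ne j}p_i(q[j])$. By induction on $m$, each inner sum is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Put $\Phi(q)=|q|^{1-1/d}/N(q)$. We have $N(q)/N(q^{(i)})=p_i(q)$ and $|q^{(i)}|=|q|+dq_i$. Bernoulli's inequality $(1+dt)^{1-1/d}\le1+(d-1)t$ and Lemma \ref{key3} with $m=d+1$ give $\sum_i\Phi(q^{(i)})\le\Phi(q)$. Hence $\sum_{w\in\A^n}\Phi(q_w)\le\Phi(1,\dots,1)$ for all $n$.

Below, $C$ denotes constants that depend only on $d$. Let $\rho_w$ be the inradius of $\Delta_w$. The volume of $\Delta_w$ is $\rho_w/d$ times the total area of its facets, and each facet has diameter at most $\sqrt2$. Therefore
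$$\rho_w^{-1}\le CN(q_w)\le C|q_w|^{d+1}.$$
Also $\rho_w^d\le C/N(q_w)$, so $\rho_w\to0$ uniformly in $w\in\A^n$ as $n\to\infty$.

Choose a maximal $\rho_w$-separated subset of $\Delta_w$. The balls of radius $\rho_w$ centered at its points cover $\Delta_w$. The concentric open balls of radius $\rho_w/2$ are disjoint, and by convexity they lie in the image of $\Delta_w$ under the homothety of ratio $3/2$ about its incenter. So there are at most $C\rho_w^{-d}/N(q_w)$ of them. For $\eta=\frac{d-1}{d(d+1)}$, the $(d-\eta)$-th powers of the radii of the covering balls add up to at most
$$\frac{C\rho_w^{-\eta}}{N(q_w)}\le\frac{C|q_w|^{(d+1)\eta}}{N(q_w)}=C\,\Phi(q_w).$$
Summing over $w\in\A^n$ and letting $n\to\infty$, we see that $\G_d$ has finite $(d-\eta)$-dimensional Hausdorff measure.
\end{proof}

\end{document}
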